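\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Endo}{\operatorname{End}^{0}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
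\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{Lifting abelian varieties with prescribed endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety over an algebraically closed field of characteristic $p$, and let $B$ be an algebra of endomorphisms of $A$. We determine when $(A,B)$ lifts to characteristic zero up to isogeny, with no restriction on $p$, on the field, or on the ramification of $B$. If $A$ is simple and $B=\Endo(A)$, a lift exists exactly when $[B:\Q]$ divides $2\dim A$, apart from one explicit family of exceptions with definite quaternion multiplication. The exceptions occur for every $p$ in dimensions $6,10,14,\ldots$, and they are not detected by the endomorphism algebra and the Newton polygon.

The proof places the Hodge filtration in general position with respect to all sub-isocrystals and then applies Serre--Tate theory. The second obstruction comes from the two families of maximal isotropic subspaces of a quadratic space.
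\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$. For an abelian variety $A/k$, put $\Endo(A)=\End(A)\otimes\Q$, and let $B\subseteq\Endo(A)$ be a unital $\Q$-subalgebra. We say that $(A,B)$ \emph{lifts} if there are a complete discrete valuation ring $\cO$ of characteristic zero with residue field $k$, an abelian scheme $X/\cO$, and a quasi-isogeny $X_k\to A$ under which
\[
 B\subseteq\Endo(X)\subseteq\Endo(A).
\]
Given a polarization $\lambda$ of $A$, we say that $(A,B,\lambda)$ lifts if, in addition, a positive multiple of $\lambda$ extends to a polarization of $X$. Thus all lifts are taken up to isogeny. The isogeny cannot be avoided even for complex multiplication \cite{OortCM}. Allowing more general base rings gives the same notion (Remark~\ref{rem:bases}).

Deuring proved that an elliptic curve lifts together with any one endomorphism \cite{Deuring}. As Serre observed, a supersingular elliptic curve does not lift with all its endomorphisms, since a quaternion division algebra cannot act on $\Q^2$. For the same reason, a simple abelian variety can lift with all its endomorphisms only if
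\[
 m(A)=\frac{2\dim A}{[\Endo(A):\Q]}
\]
is an integer. Oort asked for the values of this ratio \cite[Appendix~3, \S22]{OortQ}, and Tafazolian showed that all positive rational numbers occur \cite{Taf}. We consider the underlying lifting problem, for which see \cite{OortLift,OortVanDerPut}.

\begin{problem}\label{prob:main}
Which pairs $(A,B)$ lift? In particular, does a simple abelian variety with $m(A)\in\Z$ lift with all its endomorphisms?
\end{problem}

Suppose that $B$ is simple and stable under the Rosati involution of $\lambda$. Let $Z$ be its centre, and put
\[
 d^2=[B:Z],\qquad n=\frac{2\dim A}{d\,[Z:\Q]},\qquad f_v=[Z_v:\Q_p]\quad(v\mid p).
\]
The number $n$ is an integer. Recall that $B$ has Albert type~III if $Z$ is totally real and $B$ is nonsplit at every real place. We call a place $v\mid p$ of $Z$ \emph{exceptional} if
\begin{itemize}
\item $B$ has type~III and is nonsplit at $v$, and
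\item up to isogeny, the local--local part of $A[v^\infty]$ is the product of two $B$-stable $p$-divisible groups of height $df_v$, each isotropic for $\lambda$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $(A,\lambda)$ be a polarized abelian variety over $k$, and let $B\subseteq\Endo(A)$ be a simple Rosati-stable subalgebra. Then $(A,B,\lambda)$ lifts if and only if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $n[B]=0$ in $\Br(Z)$, and
\item no place above $p$ is exceptional.
\end{enumerate}
If these conditions hold, $B$ is not of type~III, and $p$ is unramified in $Z$, then one can take $\cO=W(k)$.
\end{theorem}

Condition (i) says that $B$ has a module of dimension $2\dim A$ over $\Q$. Theorem~\ref{thm:unpolarized} removes the polarization, and Corollary~\ref{cor:arbitrary} reduces an arbitrary subalgebra to this case. Together they answer the first question of Problem~\ref{prob:main}. For the second, we obtain the following two statements.

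\begin{corollary}\label{cor:simple}
A simple abelian variety $A/k$ lifts with all its endomorphisms if and only if $m(A)\in\Z$ and no place is exceptional for $B=\Endo(A)$.
\end{corollary}

\begin{theorem}\label{thm:examples}
Let $p$ be a prime and $m\ge3$ an odd integer. Over an algebraic closure of $\overline{\F}_p((t))$ there are simple abelian varieties $A$ and $A'$ of dimension $2m$ with the following properties. Both have as endomorphism algebra the quaternion algebra over $\Q$ ramified at $p$ and $\infty$, so that $m(A)=m(A')=m$. Both have slopes
\[
 0^{[2m-2]}\cup(1/2)^{[4]}\cup1^{[2m-2]}.
\]
The variety $A'$ lifts with all its endomorphisms, and $A$ does not.
\end{theorem}

Several cases of Problem~\ref{prob:main} are classical. An ordinary abelian variety lifts with all its endomorphisms by Serre--Tate theory \cite{KatzST}, and every polarized abelian variety lifts by the work of Mumford and Norman--Oort \cite{NormanOort}. Over $\overline{\F}_p$, Honda--Tate theory provides CM lifts \cite{TateHonda}. This was extended to points of Shimura varieties by Zink \cite{Zink} and by Kisin, Madapusi Pera and Shin \cite{KMS}. Chai, Conrad and Oort \cite{CCO} study CM lifts with a prescribed finite residue field. For lifts without isogeny under hypotheses on the integral structure, see \cite{YuLift}; for the reduction of moduli spaces of type~III, see \cite{YuD}. We know of no earlier necessary and sufficient condition for general $(A,B)$. CM lifts cannot supply one. They exist only when $A$ is isogenous to a variety over $\overline{\F}_p$, and even over that field a liftable pair may have no CM lift (Example~\ref{ex:fourfold}).

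To construct a lift we choose a Hodge filtration on the isocrystal of $A$. By $p$-adic Hodge theory and Serre--Tate theory, it suffices that the filtration be $B$-stable, Lagrangian and weakly admissible. This route is well established; compare \cite{RZ,Volkov,CCO}. Weakly admissible filtrations of a \emph{given} type were studied by Fontaine and Rapoport \cite{FR}, and for reductive groups in \cite[\S9.5]{DOR}, and we use their idea of taking a filtration in general position. In Problem~\ref{prob:main} no type is given, and the point is to decide whether a suitable one exists. For types~I and~II there is no obstruction. For type~IV, condition (i) is what allows us to distribute the required dimension evenly among the embeddings of $Z$. For type~III, the filtration at each embedding belongs to one of two families, and it necessarily meets half of the maximal isotropic subspaces. Counting these intersections leads to (ii).

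Section~\ref{sec:criterion} reduces the problem to filtrations, and Section~\ref{sec:filtrations} constructs them. Section~\ref{sec:realization} proves Theorem~\ref{thm:main} and its consequences, including Deuring's theorem for normal endomorphisms in every dimension. Section~\ref{sec:exceptional} proves Theorem~\ref{thm:examples}. Section~\ref{sec:exact} gives lifts with no endomorphisms beyond $B$.

\section{The filtration criterion}\label{sec:criterion}

We begin with two standard facts. Call a finite-dimensional $\Q$-algebra \emph{positive} if it admits a positive involution. Such an algebra is semisimple, and the involution preserves each simple factor. For the first lemma, compare \cite[\S9]{Kottwitz}.

\begin{lemma}\label{lem:polarization}
Let $Y$ be an abelian variety over any field, and let $B\subseteq\Endo(Y)$ carry a positive involution $*$. Then some polarization of $Y$ induces $*$ on $B$.
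\end{lemma}

\begin{proof}
The group $U=\{u\in B_\R:u^*u=1\}$ is a product of compact orthogonal, unitary and symplectic groups, and it spans $B_\R$. For a polarization $\lambda$, the average $\mu$ of $u^\vee\lambda u$ over $U$ lies in the real ample cone. It satisfies $u^\vee\mu=\mu u^*$ for $u\in U$, hence $b^\vee\mu=\mu b^*$ for all $b\in B$. These equations define a rational subspace. Since it meets the open ample cone, it contains a polarization.
\end{proof}

The second lemma is used both in mixed and in equal characteristic. A detailed version over $k[[t]]$, for CM centres in which $p$ splits, is \cite[Proposition~5.1]{Taf}.

\begin{lemma}\label{lem:algebraize}
Let $(A,\lambda)$ be a polarized abelian variety over $k$, and let $\cO$ be a complete discrete valuation ring with residue field $k$. Let $\cG/\cO$ be a $p$-divisible group and $u:\cG_k\to A[p^\infty]$ a quasi-isogeny. Suppose that $u^\vee\lambda u$ extends to a quasi-isogeny $\cG\to\cG^\vee$.

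Then there is an abelian scheme $X/\cO$ with $X[p^\infty]=\cG$ and a quasi-isogeny $X_k\to A$ of $p$-power degree inducing $u$. A multiple of $\lambda$ extends to a polarization of $X$, and
\[
 \Endo(X)=\{b\in\Endo(A):u^{-1}bu\text{ extends to }\End(\cG)\otimes\Q_p\}.
\]
\end{lemma}

\begin{proof}
Choose $a$ such that $p^au^{-1}$ is an isogeny, and let $A_1$ be the quotient of $A$ by its kernel. Then $A_1[p^\infty]\simeq\cG_k$. By the Serre--Tate theorem \cite[Theorem~1.2.1]{KatzST}, $\cG$ determines compatible lifts $X_j$ of $A_1$ over the rings $\cO/\mathfrak m^j$. A homomorphism from $A_1$ to $A_1$ or to $A_1^\vee$ extends to this system exactly when it extends to the $p$-divisible groups. In particular, a $p$-power multiple of $\lambda$ is a polarization of $A_1$ which extends to maps $\lambda_j:X_j\to X_j^\vee$.

The pullbacks of the Poincar\'e bundles along $(1,\lambda_j)$ are compatible and ample. Grothendieck's theorems \cite[5.4.1 and 5.4.5]{EGAIII} therefore algebraize the system and all its homomorphisms.
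\end{proof}

Fix $(A,B,\lambda)$ as in Theorem~\ref{thm:main}, write $*$ for the involution on $B$, and put $g=\dim A$. Let $K_0=W(k)[1/p]$, with Frobenius $\sigma$, and let $(N,F)$ be the contravariant rational Dieudonn\'e module of $A$. Its slopes lie in $[0,1]$, and $B$ acts on it on the right. The polarization gives a perfect alternating form $\psi$ on $N$ with
\[
 \psi(Fx,Fy)=p\,\sigma\psi(x,y),\qquad \psi(xb,y)=\psi(x,yb^*).
\]
For a sub-isocrystal $W$, let $t(W)$ be the sum of its slopes, with multiplicities. For a finite extension $K/K_0$ and a subspace $\Fil\subseteq N_K$, put
\[
 \delta(W)=\dim_K(\Fil\cap W_K)-t(W).
\]
The subspace $\Fil$ is \emph{weakly admissible} if $\delta(N)=0$ and $\delta(W)\le0$ for all sub-isocrystals $W$.

We use the following theorem, valid for every $p$. Attaching to a $p$-divisible group over $\cO_K$ its isocrystal and Hodge filtration is an anti-equivalence, compatible with duality, from $p$-divisible groups up to isogeny to weakly admissible pairs $(N,\Fil)$. Full faithfulness is due to Tate and Fontaine \cite{TatePDiv,Fontaine}. Essential surjectivity follows from \cite{CF} and \cite[Corollary~2.2.6]{Kisin}; for odd $p$ it is due to Breuil \cite{Breuil}.

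\begin{proposition}\label{prop:criterion}
For a finite extension $K/K_0$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(A,B,\lambda)$ lifts over $\cO_K$.
\item There is a weakly admissible $B$-stable Lagrangian subspace $\Fil\subset N_K$.
\item There is a $B$-stable Lagrangian subspace $\Fil\subset N_K$ with $\delta(W)\le0$ for every $B$-stable totally isotropic sub-isocrystal $W$.
\end{enumerate}
Moreover, every subspace as in \textup{(c)} is weakly admissible and is the Hodge filtration of a lift.
\end{proposition}

\begin{proof}
\step{Step 1. Lifts and filtrations.}
The Hodge filtration of a lift satisfies (b), by functoriality. Conversely, a subspace as in (b) comes from a $p$-divisible group $\cG/\cO_K$ with a quasi-isogeny $\cG_k\to A[p^\infty]$. The elements of $B$ preserve the filtration, and $\lambda$ respects it because it is Lagrangian. They therefore extend to $\cG$ up to isogeny, and Lemma~\ref{lem:algebraize} gives (a).

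\step{Step 2. Reduction to isotropic sub-isocrystals.}
Clearly (b) implies (c). Let $\Fil$ be a $B$-stable Lagrangian. Then $\delta(N)=g-g=0$. The function $\delta$ takes finitely many values and satisfies
\[
 \delta(W+W')+\delta(W\cap W')\ge\delta(W)+\delta(W').
\]
Hence there is a smallest sub-isocrystal $W_0$ on which $\delta$ is maximal. It is stable under $B^\times$, and so under $B$. For every $W$,
\begin{align*}
 \dim(\Fil\cap W_K^\perp)&=g-\dim W+\dim(\Fil\cap W_K),\\
 t(W^\perp)&=g-\dim W+t(W).
\end{align*}
Thus $\delta(W_0^\perp)=\delta(W_0)$, and minimality gives $W_0\subseteq W_0^\perp$. If $\Fil$ satisfies (c), then $\delta(W_0)\le0$, so $\Fil$ is weakly admissible.
\end{proof}

\section{Filtrations in general position}\label{sec:filtrations}

We keep the notation of the previous section. The action of $Z\otimes\Q_p$ gives $N=\bigoplus_{v\mid p}N_v$. A \emph{subobject} means a $B$-stable sub-isocrystal. Each subobject is the sum of its intersections with the $N_v$, so the inequalities of Proposition~\ref{prop:criterion}(c) can be checked one place at a time.

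\subsection{Ranks and degrees}

For a subobject $W\subseteq N_v$, or a quotient of two such, put
\[
 \rk W=\frac{\dim_{K_0}W}{df_v},\qquad \deg W=\frac{t(W)}d .
\]
Both are additive, and
\begin{equation}\label{eq:bounds}
 0\le\deg W\le f_v\rk W .
\end{equation}
The elements of $Z$ have rational characteristic polynomials on $N$. Hence $N$ is free over $Z\otimes K_0$, and $\rk N_v=n$ for every $v$.

\begin{lemma}\label{lem:degree}
The number $\rk W$ is an integer, and
\[
 \deg W\equiv\pm\rk W\cdot\inv_v(B)\pmod\Z,
\]
with a sign independent of $W$.
\end{lemma}

\begin{proof}
We may assume that $W$ is isoclinic, of slope $\nu$. Put $w=\rk W$. By the Dieudonn\'e--Manin theorem, $\End(W)$ is central simple over $\Q_p$, of degree $df_vw$ and invariant $\pm\nu$. The centralizer of $Z_v$ in it is central simple over $Z_v$, of degree $dw$ and invariant $\pm f_v\nu$. Inside this algebra, the centralizer of $B_v^{\mathrm{op}}$ has degree $w$ and invariant $\pm f_v\nu+\inv_v(B)$. So $w$ is an integer which annihilates this invariant. Since $\deg W=wf_v\nu$, the congruence follows.
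\end{proof}

\subsection{A common field of definition}

Choose $s\ge1$ such that $s\nu\in\Z$ for all slopes $\nu$ of $N$. Then
\[
 N^{(s)}=\bigoplus_\nu\{x\in N:F^sx=p^{s\nu}x\}
\]
is a $\Q_{p^s}$-form of $N$. The action of $B$, the form $\psi$, and \emph{all} sub-isocrystals are defined over this form.

Let $K_1\subset\overline{K_0}$ be a finite extension of $\Q_{p^s}$ which contains all conjugates of $Z$ and splits $B$ along every embedding $\tau:Z\to K_1$. Write $\bar\tau=\tau\circ*$, and write $\tau\mid v$ if $\tau$ induces $v$. There are $f_v$ such $\tau$. Morita equivalence gives
\[
 N^{(s)}\otimes_{\Q_{p^s}}K_1=\bigoplus_\tau P_\tau\otimes K_1^d,\qquad\dim_{K_1}P_\tau=n,
\]
and $\psi$ induces perfect pairings $P_\tau\times P_{\bar\tau}\to K_1$. In type~IV one has $\bar\tau\ne\tau$. In types~I and~II the involution $*$ is orthogonal, so the pairing on $P_\tau$ is alternating. In type~III the involution is symplectic, so the pairing on $P_\tau$ is symmetric. In this last case we enlarge $K_1$ to split these quadratic spaces.

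Put $K=K_0K_1$. A $B$-stable Lagrangian $\Fil\subset N_K$ is the same as a family of subspaces $\Fil_\tau\subseteq P_{\tau,K}$ with $\Fil_{\bar\tau}=\Fil_\tau^\perp$. A subobject $W\subseteq N_v$ gives $K_1$-subspaces $W_\tau\subseteq P_\tau$ for $\tau\mid v$. All have dimension $\rk W$, because Frobenius permutes the factors of $Z_v\otimes_{\Q_p}K_0$ transitively. The inequality $\delta(W)\le0$ now reads
\begin{equation}\label{eq:admissible}
 h(W):=\sum_{\tau\mid v}\dim(\Fil_\tau\cap W_{\tau,K})\le\deg W .
\end{equation}

\begin{lemma}\label{lem:general}
Let $Y$ be a Grassmannian of $P_\tau$ or, when $\tau=\bar\tau$ and $n$ is even, a connected component of its variety of Lagrangian subspaces. There is a point $y\in Y(K)$ such that, for every $K_1$-subspace $U\subseteq P_\tau$, the dimension of $y\cap U_K$ is the least one attained by a geometric point of $Y$.
\end{lemma}

\begin{proof}
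The variety $Y$ has a dense open affine space $\mathbb A^c$ over $K_1$, consisting of the graphs of arbitrary, symmetric or alternating matrices. For a given $U$, the points of this space where the dimension is not least lie in the zero set of a nonzero minor. That minor is a polynomial over $K_1$ of degree at most $n$.

The field $K$ contains all unramified extensions of $K_1$. Choose $\theta\in K$ of degree greater than $(n+1)^c$ over $K_1$. At the point with coordinates $\theta^{(n+1)^i}$, $0\le i<c$, the monomials of degree at most $n$ take values that are linearly independent over $K_1$. So this point lies on none of the zero sets.
\end{proof}

We say that such a point is in \emph{general position}.

\subsection{Types I, II and IV}

\begin{proposition}\label{prop:symplectic}
If $B$ has type~I or~II, then $(A,B,\lambda)$ lifts over $\cO_K$.
\end{proposition}

\begin{proof}
Take each $\Fil_\tau$ to be a Lagrangian in general position. Every totally isotropic subspace of a symplectic space meets some Lagrangian trivially. Hence $h(W)=0$ for each totally isotropic subobject $W$, and \eqref{eq:admissible} follows from \eqref{eq:bounds}.
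\end{proof}

In type~IV we call the family $r_\tau=\dim\Fil_\tau$ the \emph{signature} of the filtration, or of the corresponding lift.

\begin{proposition}\label{prop:unitary}
Suppose that $B$ has type~IV and $n[B]=0$. Then $(A,B,\lambda)$ has a lift over $\cO_K$ whose signature satisfies, for each $v\mid p$,
\begin{equation}\label{eq:balanced}
 \sum_{\tau\mid v}r_\tau=\deg N_v,\qquad |r_\tau-r_{\tau'}|\le1\quad(\tau,\tau'\mid v).
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1. The signature.}
By duality, $\deg N_v+\deg N_{\bar v}=f_vn$. Suppose that $v\ne\bar v$. Lemma~\ref{lem:degree} shows that $\deg N_v$ is an integer, and it lies in $[0,f_vn]$. So there are integers $r_\tau\in[0,n]$, for $\tau\mid v$, satisfying \eqref{eq:balanced}. The integers $r_{\bar\tau}=n-r_\tau$ then satisfy \eqref{eq:balanced} at $\bar v$. If $v=\bar v$, give the two members of each pair $\{\tau,\bar\tau\}$ the values $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Again \eqref{eq:balanced} holds.

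\step{Step 2. The inequalities.}
For one $\tau$ in each pair, take $\Fil_\tau$ of dimension $r_\tau$ in general position, and put $\Fil_{\bar\tau}=\Fil_\tau^\perp$. This subspace is also in general position, since the pairing is defined over $K_1$. For a subobject $W\subseteq N_v$ of rank $w$ we obtain
\[
 h(W)=\sum_{\tau\mid v}\max(0,r_\tau+w-n).
\]
The integers $r_\tau+w-n$ differ by at most one, so no two have strictly opposite signs. Therefore
\[
 h(W)=\max\bigl(0,\ \deg N_v-f_v(n-w)\bigr).
\]
By \eqref{eq:bounds}, applied to $W$ and to $N_v/W$, this is at most $\deg W$. Proposition~\ref{prop:criterion} gives the lift.
\end{proof}

\subsection{Type III}

Here $[B]$ has order two, so condition (i) says that $n=2m$ is even. Let $N_v^{\mathrm{ll}}$ be the part of $N_v$ with slopes strictly between $0$ and $1$. The place $v$ is exceptional exactly when $\inv_v(B)=1/2$ and
\[
 N_v^{\mathrm{ll}}=L_1\oplus L_2
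\]
for totally isotropic subobjects $L_1,L_2$ of rank one.

We recall the geometry of a split quadratic space of dimension $2m$. Its Lagrangians form two families, and $L,L'$ lie in the same family exactly when $m-\dim(L\cap L')$ is even. A general member of one family therefore meets a fixed Lagrangian in dimension $0$ or $1$, according to the family of the latter, and the two values are exchanged when either family is changed. A totally isotropic subspace of dimension less than $m$ lies in Lagrangians of both families. Hence a general member of either family meets it trivially.

\begin{proposition}\label{prop:orthogonal}
Suppose that $B$ has type~III and $n=2m$. Then $(A,B,\lambda)$ lifts if and only if no place above $p$ is exceptional.
\end{proposition}

\begin{proof}
Fix $v\mid p$ and write $f=f_v$.

\step{Step 1. An exceptional place obstructs.}
Suppose that $v$ is exceptional and that a lift exists. After enlarging the coefficient field, its Hodge filtration is given by Lagrangians $\Fil_\tau$ satisfying \eqref{eq:admissible}. Let $U$ be the slope-zero part of $N_v$. It has rank $m-1$, and $W_i=U\oplus L_i$ is a Lagrangian subobject of $N_v$. For each $\tau\mid v$, the spaces $W_{1,\tau}$ and $W_{2,\tau}$ lie in different families. So $\Fil_\tau$ meets one of them in odd dimension, and
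\[
 h(W_1)+h(W_2)\ge f.
\]
On the other hand, $\deg W_i=\deg L_i\in\frac12+\Z$ by Lemma~\ref{lem:degree}. As $h(W_i)$ is an integer, $h(W_i)\le\deg L_i-\frac12$. The form $\psi$ puts $L_1$ and $L_2$ in duality, so $\deg L_1+\deg L_2=f$. Thus $h(W_1)+h(W_2)\le f-1$, a contradiction.

\step{Step 2. The choice of families.}
Suppose now that $v$ is not exceptional. For each $\tau\mid v$ we shall choose a family and take $\Fil_\tau$ in general position in it. Then $h(W)=0$ for every totally isotropic subobject of rank less than $m$, and only Lagrangian subobjects of $N_v$ remain to be considered.

These fall into two classes, possibly empty: $W$ and $W'$ are in the same class when $m-\rk(W\cap W')$ is even. For every $\tau\mid v$, this is the division according to the family of $W_\tau$. Let $a_i$ be the least degree in class $i$, with $a_i=\infty$ for an empty class. For any integer $x\in[0,f]$, we can choose the families so that $h=x$ on the first class and $h=f-x$ on the second. Since $a_1,a_2\ge0$, some $x$ gives \eqref{eq:admissible} provided that
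\begin{equation}\label{eq:floor}
 \lfloor a_1\rfloor+\lfloor a_2\rfloor\ge f .
\end{equation}

\step{Step 3. Proof of \eqref{eq:floor}.}
We may assume that both classes are nonempty. Choose $W_i$ in class $i$ of degree $a_i$, and put $U=W_1\cap W_2$. The quotients $W_1/U$ and $W_2/U$ are dual to each other, of odd rank $r$. Hence
\[
 a_1+a_2=2\deg U+fr .
\]
By Lemma~\ref{lem:degree}, $2\deg U$ is an integer, and both $a_i$ are congruent to $m\inv_v(B)$ modulo $\Z$. If the $a_i$ are integers, \eqref{eq:floor} follows.

Otherwise $\inv_v(B)=1/2$, and the left side of \eqref{eq:floor} is $2\deg U+fr-1$. This is at least $f$ unless $\deg U=0$ and $r=1$. In that case $U$ has slope $0$ and $N_v/U^\perp$ has slope $1$. Each $W_i/U$ has rank one and nonintegral degree, so it is isoclinic of slope different from $0$ and $1$. Therefore
\[
 N_v^{\mathrm{ll}}\simeq U^\perp/U=W_1/U\oplus W_2/U ,
\]
compatibly with $B$ and $\psi$. This makes $v$ exceptional, contrary to our assumption.

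If no place is exceptional, we make these choices at every $v$ and apply Proposition~\ref{prop:criterion}.
\end{proof}

\section{Realization of the lifts}\label{sec:realization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a lift exists. Descend its generic fibre and the action of $B$ to a finitely generated field, and embed that field in $\C$. Rational homology is then a $B$-module of dimension $2\dim A=nd[Z:\Q]$. A simple $B$-module has dimension $jd[Z:\Q]$, where $j$ is the index of $B$. Hence $j\mid n$, which gives (i). Proposition~\ref{prop:orthogonal} gives (ii).

The converse follows from Propositions~\ref{prop:symplectic}, \ref{prop:unitary} and~\ref{prop:orthogonal}. Finally, central simple algebras over $p$-adic fields have unramified splitting fields. If $p$ is unramified in $Z$ and $B$ is not of type~III, we may thus choose $K_1$ unramified, and then $K=K_0$.
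\end{proof}

\begin{remark}\label{rem:bases}
Suppose that $(A,B,\lambda)$ lifts up to isogeny over an arbitrary local domain $R$ of characteristic zero, along a local homomorphism $R\to k$. The lift descends to a Noetherian local subring. That ring is dominated by a complete discrete valuation ring, whose residue field may be taken algebraically closed and to contain $k$ compatibly. Conditions (i) and (ii) are unchanged by extension of algebraically closed fields. Hence they hold, and $(A,B,\lambda)$ lifts in our sense.
\end{remark}

\begin{remark}\label{rem:orders}
One can arrange that the whole order $\Lambda=B\cap\End(A)$ acts on the lift. In Lemma~\ref{lem:algebraize} the quasi-isogeny has $p$-power degree, and $p^a\Lambda$ acts on $X$ for some $a$. Replace the $p$-adic Tate module $T$ of the generic fibre by the Galois-stable lattice $\Lambda T$. The resulting abelian scheme carries an action of $\Lambda$, and its special fibre is $\Lambda$-linearly isogenous to $A$.
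\end{remark}

\subsection{Removing the polarization}

An exceptional place may disappear when $\lambda$ is changed. Let $C$ be the commutant of $B$ in $\Endo(A)$, and let $C^+$ be its subspace of Rosati-symmetric elements.

\begin{theorem}\label{thm:unpolarized}
In the setting of Theorem~\ref{thm:main}, the pair $(A,B)$ lifts if and only if $n[B]=0$ and, for each exceptional place $v$, some element of $C^+$ acts on $N_v^{\mathrm{ll}}$ by an operator that is not a scalar in $Z_v$.
\end{theorem}

\begin{proof}
The rational polarizations inducing $*$ on $B$ are the $\lambda c$ with $c\in C^+$ positive. By Lemma~\ref{lem:polarization}, applied to the generic fibre of a lift, $(A,B)$ lifts if and only if some $(A,B,\lambda c)$ does. If $v$ is exceptional and $C^+$ acts on $N_v^{\mathrm{ll}}$ by scalars, then $L_1$ and $L_2$ are isotropic for every $\lambda c$. Together with Theorem~\ref{thm:main}, this proves necessity.

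For sufficiency, let $v$ be exceptional, and let $c'\in C^+$ be nonscalar on $N_v^{\mathrm{ll}}$. The proof of Lemma~\ref{lem:degree} gives $\End_B(L_i)=Z_v$. If $L_1\not\simeq L_2$, then $\End_B(N_v^{\mathrm{ll}})=Z_v\times Z_v$, the involution exchanges the factors, and all symmetric elements are scalars. Hence $L_1\simeq L_2$ and $\End_B(N_v^{\mathrm{ll}})=M_2(Z_v)$.

The involution on this matrix algebra is orthogonal, since the forms on the $P_\tau$ are symmetric. It is therefore adjoint to a binary quadratic form over $Z_v$, whose isotropic lines correspond to the totally isotropic subobjects of rank one. Replacing $\lambda$ by $\lambda c$ multiplies the discriminant of this form by the determinant of $c$ in $M_2(Z_v)$.

Positivity of the Rosati involution makes $c'$ semisimple. Its image thus generates a quadratic \'etale $Z_v$-algebra of symmetric elements. The norms from that algebra have index at most two in $Z_v^\times$, whereas the squares have index at least four. So some $c_v\in C^+\otimes_ZZ_v$ has nonsquare determinant in $M_2(Z_v)$.

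By weak approximation, choose $c\in C^+$ close to $c_v$ at each exceptional place, and close to $1$ at the other places above $p$ and at infinity. Then $\lambda c$ is a rational polarization. At the formerly exceptional places the binary form is now anisotropic. At the other places above $p$, the element $c$ has a symmetric square root, so the polarized isocrystal is unchanged up to $B$-linear isomorphism. No place is exceptional for $\lambda c$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:arbitrary}
Let $R\subseteq\Endo(A)$ be any subalgebra. Then $(A,R)$ lifts if and only if $R$ is contained in a positive subalgebra $\prod_iB_i$ of $\Endo(A)$, with each $B_i$ simple, such that the corresponding factors $(A_i,B_i)$ of $A$ satisfy the conditions of Theorem~\ref{thm:unpolarized}. If $R$ is itself positive, it suffices to test its own simple factors.
\end{corollary}

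\begin{proof}
For a lift $X$, the algebra $\Endo(X)$ is positive and contains $R$. The central idempotents of a positive subalgebra decompose both $A$ and any lift up to isogeny, so such a subalgebra lifts exactly when all its factors do. Each factor is Rosati-stable for some polarization by Lemma~\ref{lem:polarization}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
Here $B$ is a division algebra over a number field, so $[B]$ has order $d$. Since $m(A)=n/d$, condition (i) says that $m(A)\in\Z$. The commutant of $B$ is $Z$, which acts by scalars. Now apply Theorem~\ref{thm:unpolarized}.
\end{proof}

\subsection{Further consequences}

\begin{corollary}\label{cor:powers}
Let $A$ be simple, and let $B=\Endo(A)$ act diagonally on $A^s$, where $s\ge2$. Then $(A^s,B)$ lifts if and only if $s\,m(A)\in\Z$.
\end{corollary}

\begin{proof}
The stated condition is (i) for $A^s$. Use a product polarization. If $v$ is exceptional, the projector onto the first factor belongs to $C^+$ and is nonscalar on the local--local part at $v$. So Theorem~\ref{thm:unpolarized} imposes nothing further.
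\end{proof}

Every endomorphism of an elliptic curve commutes with its Rosati adjoint. The next statement is thus a form of Deuring's theorem in all dimensions and over all algebraically closed fields.

\begin{corollary}\label{cor:deuring}
Let $(A,\lambda)$ be a polarized abelian variety over $k$. Then $(A,B,\lambda)$ lifts for every commutative Rosati-stable subalgebra $B$. In particular, $(A,\lambda)$ lifts together with any endomorphism that commutes with its adjoint.
\end{corollary}

\begin{proof}
The algebra $B$ is a product of fields, and its idempotents decompose $(A,\lambda)$ orthogonally up to isogeny. For a field, conditions (i) and (ii) are empty.
\end{proof}

\begin{corollary}\label{cor:groups}
Let a finite group $G$ act on $A$, and suppose that $|G|$ is odd or prime to $p$. Let $\ell\ne p$ be a prime. Then $A$ lifts with its $G$-action if and only if the representation of $G$ on $V_\ell(A)$ can be defined over $\Q$.
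\end{corollary}

\begin{proof}
The image of $\Q[G]$ is stable under the Rosati involution of a $G$-invariant polarization. Condition (i) for all its simple factors says that $V_\ell(A)$ has a $\Q$-form. A group of odd order has no nontrivial self-dual irreducible complex representation, so it gives no factor of type~III. If $p\nmid|G|$, all simple factors of $\Q_p[G]$ are split over their centres. In either case (ii) holds.
\end{proof}

\section{Varieties with an exceptional place}\label{sec:exceptional}

We first give an example over $\overline{\F}_p$, in which $B$ is a proper subalgebra.

\begin{example}\label{ex:fourfold}
Let $L$ be an imaginary quadratic field in which $p$ splits. Honda--Tate theory gives a simple fourfold $A/\overline{\F}_p$ with slopes $1/4$ and $3/4$, whose endomorphism algebra $D$ has centre $L$ and invariants $1/4,3/4$ above $p$; see \cite{TateHonda}. Let $Z$ be a real quadratic field in which $p$ is inert. The field $ZL$ embeds in $D$, and its centralizer is the quaternion algebra over $ZL$ ramified at the two places above $p$.

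Choose a finite place $w$ of $Z$ that is inert in $ZL$. Let $B_1/Z$ be the quaternion algebra ramified at $p$ and $w$, and let $B_2/Z$ be the one ramified at $p$, $w$ and both real places. Each $B_i\otimes_ZZL$ is isomorphic to the centralizer, so both $B_i$ act on $A$, with $n=2$.

The algebra $B_1$ has type~II, so $(A,B_1)$ lifts. Every such lift is geometrically simple with noncommutative endomorphism algebra, and hence is not of CM type. For $B_2$, the two isoclinic parts of $N$ are totally isotropic of rank one for every compatible polarization. So $(A,B_2)$ does not lift.
\end{example}

To make $B$ the full endomorphism algebra, we deform in characteristic $p$. As in \cite{Taf}, we prescribe the $p$-divisible group over $k[[t]]$ and bound the generic endomorphisms by specialization. The unwanted endomorphisms are removed here by a Baire category argument.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
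\step{Step 1. The local deformation.}
Put $k=\overline{\F}_p$ and $\cO=k[[t]]$. Let $(E,\lambda_E)$ be a supersingular elliptic curve over $k$ with its principal polarization, and put $\Lambda=\End(E)$ and $B=\Lambda\otimes\Q$. Let $\cE/\cO$ be the universal deformation of $E$ in characteristic $p$. Its generic fibre is ordinary.

The abelian scheme $\cE\otimes_\Z\Lambda\simeq\cE^4$ carries an action of $\Lambda$ by left multiplication. The norm form of $\Lambda$ gives it a polarization inducing the canonical involution on $B$. Let $H$ be a binary quadratic lattice over $\Z_p$ with nonzero discriminant, and put
\[
 \cG=(\cE\otimes\Lambda)[p^\infty]^{(m-1)/2}\times\bigl(E[p^\infty]\otimes H\bigr)_\cO ,
\]
where $\Lambda$ acts on the second factor through $E$. This is a quasi-polarized $p$-divisible group of dimension $2m$ with a compatible action of $\Lambda$. Its generic slopes are those in the theorem.

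The special fibre is supersingular. By the Skolem--Noether theorem it is $B$-linearly isogenous to $E[p^\infty]^{2m}$, where the commutant of $B$ is $M_{2m}(\Q_p)$. The compatible quasi-polarizations correspond to symmetric matrices. Thus, up to isogeny,
\[
 \cG_k=E[p^\infty]\otimes V_p,\qquad V_p=V'\perp H_{\Q_p},
\]
for a quadratic space $V_p$ of dimension $2m$, the decomposition being that of $\cG$.

\step{Step 2. The rational structure.}
Approximating the coefficients of a diagonal form gives a positive definite quadratic space $V/\Q$ with $V\otimes\Q_p\simeq V_p$. We claim that an isometry $j:V_p\to V\otimes\Q_p$ can be chosen so that no nonscalar element of $\End_\Q(V)$ preserves the plane $j(H_{\Q_p})$.

Let $j$ vary in a coset of $SO(V_p)$. Over an algebraic closure, the orbit of a nondegenerate plane is dense in the Grassmannian of planes. An endomorphism preserving every plane is scalar, since $2m\ge3$. Hence each nonscalar element excludes a proper Zariski closed set of $j$, which is nowhere dense in the $p$-adic topology. There are countably many such elements, and Baire's theorem proves the claim.

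Let $A_0$ be $E\otimes V$, up to isogeny, polarized by $\lambda_E$ and the form on $V$. Lemma~\ref{lem:algebraize}, with $u=1\otimes j$, gives a polarized abelian scheme $X/\cO$ with $X[p^\infty]=\cG$ and $B\subseteq\Endo(X)$. Let $A_H$ be its geometric generic fibre.

\step{Step 3. The endomorphism algebra.}
An endomorphism of $A_H$ is defined over a finite extension of $k((t))$ and extends to $X$ over its valuation ring. There are no nonzero homomorphisms between the two factors of $\cG$ over that ring, because their generic slopes are different. So the endomorphism commutes with the projector onto the second factor.

Its specialization lies in $\Endo(A_0)=B\otimes\End_\Q(V)$. Write it as $\sum_ib_i\otimes x_i$, with $(b_i)$ a basis of $B$. Each $x_i$ commutes with the projector onto $j(H_{\Q_p})$, and is therefore scalar. Specialization is injective, so $\Endo(A_H)=B$. In particular, $A_H$ is simple and $m(A_H)=m$.

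\step{Step 4. The two choices of $H$.}
The local--local part of $A_H[p^\infty]$ is $E[p^\infty]\otimes H$. Its subobjects of rank one correspond to the lines of $H_{\Q_p}$, and isotropy is preserved by this correspondence. Hence $p$ is exceptional exactly when $H_{\Q_p}$ is hyperbolic. Take $A=A_H$ for a hyperbolic $H$ and $A'=A_H$ for an anisotropic $H$, and apply Corollary~\ref{cor:simple}.
\end{proof}

\section{Lifts with prescribed endomorphism algebra}\label{sec:exact}

When $B\ne\Endo(A)$, a lift may have endomorphisms outside $B$. These can usually be removed. We use the following part of Shimura's theorem \cite[Theorem~5]{Shimura}; see also \cite[Theorem~9.9.1]{BL}. Consider one of his analytic families of polarized complex abelian varieties of dimension $g$ with multiplication by a division algebra $B$. Some member has endomorphism algebra exactly $B$ if $B$ has type~I or~II. The same holds in types~III and~IV if $2g/[B:\Q]\ge3$ and, in type~IV, the signature has $0<r_\tau<n$ for some $\tau$.

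\begin{theorem}\label{thm:exact}
Let $B\subseteq\Endo(A)$ be a positive division algebra such that $(A,B)$ lifts. In types~III and~IV, assume that $2\dim A\ge3[B:\Q]$. In type~IV, assume also that some $A[v^\infty]$ is neither \'etale nor multiplicative. Then $(A,B)$ has a lift whose geometric generic fibre has endomorphism algebra exactly $B$.
\end{theorem}

\begin{proof}
Choose a lift $X/\cO_K$ with a polarization whose Rosati involution preserves $B$. In type~IV, take the lift of Proposition~\ref{prop:unitary}. There is a place with $0<\deg N_v<f_vn$, and $n\ge3$, so \eqref{eq:balanced} gives $0<r_\tau<n$ for some $\tau$.

Let $M/\Z_{(p)}$ be the moduli scheme of polarized abelian schemes of the same dimension and degree as $X$, with a compatible action of a $*$-stable order of $B$ acting on $X$, and with a full level structure of level at least three and prime to $p$. It is locally of finite type. Its generic fibre is smooth, and the components of $M(\C)$ are covered by Shimura's families. The lift gives a point $x\in M(\cO_K)$. Let $M^0$ be the irreducible component of $M_\Q$ containing the image of $x_K$.

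Choose an affine neighbourhood of the closed point of $x$ in $M$. Continuity of its coordinates shows that all points of $M^0(K)$ close enough to $x$ extend over $\cO_K$ and have the same reduction as $x$. The $\Q$-scheme $M^0$ has countably many proper closed subsets, and each is nowhere dense in the $K$-analytic manifold $M^0(K)$. By Baire's theorem, some nearby point $x'$ maps to the generic point of $M^0$.

The point $x'$ is again a lift of $(A,B)$. Its geometric endomorphism algebra contains $B$ and specializes injectively into that of every complex point of $M^0$. By Shimura's theorem it equals $B$.
\end{proof}

\end{document}
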